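# Convex drawings of toroidal maps on an n × (2n+1) grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every essentially 3-connected toroidal map with n vertices has a convex straight-line drawing on the periodic n × (2n+1) grid, computable in linear time. The best previous area bound was O(n^{5/2}) for these maps, and 10n² for simple triangulations. The new bound is within a factor 6 of optimal. We also obtain internally convex drawings of quadratic area on the cylinder.

## 1. Introduction

A *toroidal map* G is a graph, possibly with loops and multiple edges, embedded in the torus so that all faces are discs. Let G̃ be its lift to the plane. The map is *essentially 3-connected* if G̃ is simple and 3-connected. This class contains all triangulations with G̃ simple.

A *drawing on the w × h grid* is a crossing-free drawing of the map on ℝ²/(wℤ × hℤ), with vertices at integer points and edges drawn as geodesic segments. It is *convex* if every corner has angle at most π.

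### Previous results

Throughout, n is the number of vertices.

- Gonçalves and Lévêque [7] drew simple toroidal maps, not necessarily convexly, on O(n²) × O(n²) grids.
- Castelli Aleardi, Devillers and Fusy [2] computed convex drawings of essentially 3-connected maps in linear time, with w ≤ 2n and h ≤ 1+2n(c+1), where c is the face-width. The area is O(n^{5/2}).
- In 2026, Castelli Aleardi, Feng and Fusy [3] obtained w ≤ 2n and h ≤ 5n in linear time for *simple triangulations*.

To my knowledge, [2] is the best result for convex drawings and [3] is the best for simple triangulations.

### New results

**Theorem 1.** Every essentially 3-connected toroidal map with n vertices has a convex drawing on each of the following grids, computable in O(n) time:

- **(a)** n × (2n+1);
- **(b)** n × h, for any integer h ≥ 5n/2, with every edge of horizontal and vertical extent at most h;
- **(c)** 3n × 3n, with every edge of horizontal and vertical extent at most 3n.

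Moreover, every embedding of the map in the square flat torus of side 3n is isotopic to a convex grid drawing.

Part (a) lowers the exponent in [2] from 5/2 to 2. It also divides the area in [3] by a factor tending to 5. In (a), edges may wind many times around the torus. Parts (b) and (c) avoid this and still have smaller area than [3].

**Theorem 2.** For every n ≡ 1 (mod 3), some essentially 3-connected toroidal triangulation with n vertices requires wh ≥ (2n+1)²/12.

For the last result, a *cylindric map* is a planar map with two marked faces bounded by simple cycles. Call it *essentially internally 3-connected* if its periodic lift is simple and, after deleting at most two vertices of the lift, every finite component contains a boundary vertex. This is the class of [2] with all boundary vertices active.

**Theorem 3.** Every such cylindric map has a straight-line drawing with convex internal faces on ℤ/wℤ × [0..h], with w ≤ 2n and h ≤ 8n+4. It is computable in polynomial time.

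The area bound in [2] for this class is cubic in the worst case, although that algorithm takes linear time and also controls the boundary slopes. For simple cylindric triangulations, [3] gives n × 3n.

### Method and credit

The main new idea is to choose a cycle that winds around the torus so much that a single face touches both of its sides. We draw this cycle as a horizontal line. What remains splits into two planar pieces.

The cycle is found by averaging potentials, an approach inspired by Schrijver's polygon of homology classes [10]. The planar pieces are drawn using Kant's canonical ordering [8] and a variant of the Chrobak–Kant placement rule [4]. Stretching along dual paths and closing the drawing with a band of steep edges are ideas from [2]. Two facing planar pieces also appear in [9].

## 2. Preliminaries

By the usual Jordan curve arguments, 3-connectivity gives:

**(F)** Every face of G̃ is bounded by an induced cycle. Two faces with two common vertices x, y share the edge xy.

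In particular, G has O(n) edges and faces.

Identify the group of deck translations with H₁ of the torus, that is, with ℤ². Cycles are always simple, but may have length 1 or 2. A directed non-contractible cycle Γ has a primitive class γ ∈ ℤ². Its lifts are disjoint two-way infinite paths Γ_j (j ∈ ℤ), numbered so that

Γ_j + λ = Γ_{j+det(γ,λ)}.

We picture them running from left to right, with Γ_{j+1} above Γ_j.

Running times are for the word RAM. A tree–cotree decomposition [5] gives, in linear time, two cycles whose classes form a basis of ℤ². It also gives edge labels in ℤ² with which to navigate G̃.

A *convex polygon* will mean a cyclic sequence of nonzero vectors that sum to zero, are not all parallel, and have arguments

θ₁ ≤ … ≤ θ_r ≤ θ₁ + 360°.

Such a sequence is the counterclockwise boundary of a convex region with interior angles in (0, π]. Faces are always traversed counterclockwise.

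**Lemma 4.** In a convex polygon, let e be an edge incident with a lowest vertex, and let e′ ≠ e be incident with a highest vertex. For m ≥ 0, adding (m,0) to e and (−m,0) to e′ gives a convex polygon.

*Proof.* Insert the vector (m,0) at that lowest vertex and (−m,0) at that highest vertex. The arguments remain sorted. Now merge each inserted vector with its neighbour e or e′. That neighbour is not opposite to it, so the sum is nonzero and the arguments again remain sorted.

Hence the signed area is nonnegative for all m ≥ 0. It is affine in m and positive at m = 0, so it is always positive. ∎

**Lemma 5.** Let p: V(G̃) → ℝ² satisfy p(v+λ) = p(v) + Aλ for an invertible matrix A. If p maps every face to a convex polygon, then it defines a convex drawing of G on ℝ²/Aℤ².

*Proof.* Extend p periodically, mapping edges to segments and faces homeomorphically to their polygons. The two polygons at an edge lie on opposite sides of it. So the resulting map of tori is a local homeomorphism away from the vertices.

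The angles at each vertex sum to a positive multiple of 2π. By Euler's formula, all angles together sum to π∑_f(deg f − 2) = 2πn. Hence the sum is exactly 2π at each vertex, and the map is a covering. It induces an isomorphism of fundamental groups, so it is a homeomorphism. ∎

## 3. A taut pinched cycle

Call a non-contractible cycle Γ

- *taut* if the boundary of each face of G̃ meets Γ₀ in a path, in a single vertex, or not at all;
- *pinched* if the boundary of some face meets both Γ₀ and Γ₁.

### Taut cycles

**Lemma 6.** If Γ is taut, then Γ₀ is an induced path and G̃ − Γ₀ has no finite component.

*Proof.* A chord ab would bound a disc together with the subpath Γ₀[a,b]. The face along the chord outside this disc contains a and b but not that subpath. This contradicts tautness.

List the edges leaving Γ₀ upwards, from left to right. Two consecutive ones lie on a common face. By tautness, this face meets Γ₀ exactly in the subpath between their feet. The rest of its boundary therefore joins their other ends in G̃ − Γ₀.

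So all upper neighbours of Γ₀ lie in one component, which is infinite by periodicity. The same holds below. Every component contains a neighbour of Γ₀, which proves the claim. ∎

The next lemma is a periodic form of Tutte's rerouting of local bridges.

**Lemma 7.** From a non-contractible cycle Γ one can compute a taut cycle of the same class in linear time. It avoids every non-contractible cycle that Γ avoids.

*Proof.* We first define an operation, *raising*.

Consider a face f above Γ₀ with at least two vertices on Γ₀. Let I_f be the shortest subpath of Γ₀ containing these vertices. Join its ends by an arc c_f through the interior of f, and let Δ_f be the closed disc bounded by I_f ∪ c_f. Exactly one of the two paths of ∂f between these ends lies in Δ_f. Call it J_f.

The arcs have disjoint interiors. So two discs are either nested or meet at most in a common end of their intervals. Since Δ_f and Δ_f + γ are not nested, I_f has at most |Γ| edges. Every edge of Γ₀ lies in some I_f, so the intervals of the maximal discs tile Γ₀.

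Replace I_f by J_f for each maximal disc. This gives a γ-invariant path Γ₀′ with Γ₀′ ∩ Δ_f = J_f for every maximal disc.

An infinite path disjoint from Γ₀ avoids every ∂Δ_f, and hence every Δ_f. In particular Γ₀′ lies weakly above Γ₀ and strictly below Γ₁. It therefore projects to a simple cycle of class γ, which has the stated avoidance property.

A face f above Γ₀′ is of one of two kinds. Either Δ_f is maximal, and f meets Γ₀′ exactly in J_f. Or f has at most one vertex on Γ₀, and meets Γ₀′ at most in that vertex. So after raising, all faces above the path satisfy the tautness condition.

Now suppose that Γ₀ has this property, and apply the symmetric operation, *lowering*. All faces below the new path Γ₀′ satisfy the tautness condition. Let f be a face above Γ₀′ that contains distinct vertices x, y of Γ₀′. We show that Γ₀′[x,y] ⊆ ∂f.

*Case 1: f lies in a maximal disc Δ_g.* Then x, y ∈ J_g. By (F), f and g share the edge xy. This edge lies in Δ_g, hence in J_g ⊆ Γ₀′.

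*Case 2: f lies above Γ₀.* Then x, y ∈ Γ₀ and Γ₀[x,y] ⊆ ∂f. Split this subpath at the ends of the maximal intervals. Each piece lies in some I_g and has both ends on J_g. By (F), its ends are joined by an edge common to f and g. These faces lie on opposite sides of Γ₀, so that edge is on Γ₀ and is the whole piece. Thus the piece lies in J_g, and Γ₀′[x,y] = Γ₀[x,y].

So raising followed by lowering gives a taut cycle.

To implement either operation, list the corners on one side of three periods of Γ₀. Record the first and last corner of each face. These pairs nest like parentheses, and one scan finds the outermost pairs covering the middle period. ∎

### Potentials

The *radial map* R has a node for each vertex and each face of G, and an edge for each corner. Give its edges length 1/2, and let R̃ be its lift.

A *potential of class* γ ∈ ℝ² is a real function φ on the nodes of R̃ that changes by at most 1/2 along each edge and satisfies

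φ(x+λ) = φ(x) + det(γ,λ) for all λ ∈ ℤ².

Potentials can be averaged, or multiplied by a number in [−1,1]. Their classes change accordingly. If R has a closed walk of class λ and length ℓ, then every potential of class γ satisfies

|det(γ,λ)| ≤ ℓ. (1)

**Lemma 8.** Both of the following can be done in linear time.

1. Given a potential of primitive class γ ∈ ℤ², find a cycle of G of class γ.
2. Given a non-contractible cycle of class γ that is not pinched, find a potential of class 2γ.

*Proof.* (1) For j ∈ ℤ, let E_j be the set of edges of G̃ separating a face with φ < j from a face with φ ≥ j. The values of two faces at a common vertex differ by at most 1, so the sets E_j are pairwise vertex-disjoint. Also E_j + λ = E_{j+det(γ,λ)}.

Hence the subgraph E₀/ℤγ of the cylinder G̃/ℤγ projects injectively into G. It is finite and has even degrees. A dual path from one end of the cylinder to the other crosses it an odd number of times. Decompose it into cycles. One of them is non-contractible in the cylinder and, being simple, has class ±γ.

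(2) Give the vertices of Γ_j the value 2j. Between Γ_j and Γ_{j+1}, give the value 2j+1/2 to faces meeting Γ_j, the value 2j+3/2 to faces meeting Γ_{j+1}, and the value 2j+1 to all other nodes. ∎

**Proposition 9.** G has a taut pinched cycle, and one can be found in linear time.

*Proof.* To *test* a cycle of class γ, first make it taut. If it is then pinched, output it and stop. Otherwise compute a potential of class 2γ.

**Iteration.** Start by testing two cycles whose classes γ₀, γ₁ form a basis of ℤ². If the tests for γ_{i−1} and γ_i do not stop, average their two potentials. The average has class

γ_{i+1} = γ_i + γ_{i−1}.

The pair γ_i, γ_{i+1} is again a basis, so γ_{i+1} is primitive. Lemma 8 gives a cycle of this class, which we test next.

The classes γ_i are unbounded, whereas classes of potentials are bounded by (1). So some test stops, which proves existence. For the running time, we choose a starting pair that needs only O(1) tests.

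**A short closed walk.** We use a standard device: loops made of two shortest paths (compare [1]). Take a breadth-first tree of R and a non-contractible fundamental cycle C, of class α. Its nodes are covered by two subpaths of C that are shortest paths in R.

Let D be the distance between the lifts C₀ and C₂. A shortest path between them contains nodes x_j ∈ C_j for j = 0, 1, 2. Two of these, x_i and x_j with i < j, project into the same shortest subpath of C. Their projections are at distance at most D along that subpath.

Going from x_i to x_j and returning along C gives a closed walk in R of length at most 2D. Its class λ satisfies det(α,λ) = j − i ≥ 1. By (1),

det(γ,λ) ≤ 2D for every class γ of a potential. (2)

**A steep potential.** On the closed strip between C_{2j} and C_{2j+2}, put

φ₀(x) = jD + min(D, dist(x, C_{2j})).

These definitions agree on common boundaries. Choose μ ∈ ℤ² with det(α,μ) = 1. Then φ₀(x+α) = φ₀(x) and φ₀(x+2μ) = φ₀(x) + D. So

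x ↦ (φ₀(x) + φ₀(x+μ))/2

is a potential of class (D/2)α. One breadth-first search between C₀ and C₂, modulo α, computes D, λ and this potential.

**The starting pair.** Unless a test stops first, we find cycles whose classes form a basis and satisfy

det(γ₀,λ) ≥ 0 and det(γ₁,λ) > D/8. (3)

If D < 4, order and orient the two tree–cotree cycles suitably. This works because λ ≠ 0, so one of the two determinants is a nonzero integer.

If D ≥ 4, let k = ⌊D/4⌋, so that k > D/8. Scaling the steep potential gives potentials of classes α and 2kα. The first gives a cycle Γ of class α.

Cut the torus along Γ and take a shortest path of G between the two boundaries. Close it along Γ. This gives a simple cycle whose class β satisfies det(α,β) = ±1. Orient it so that det(β,λ) ≥ 0, and test it.

If the test does not stop, average the potentials of classes 2kα and 2β. Lemma 8 then gives a cycle of class kα+β. The pair γ₀ = α, γ₁ = kα+β satisfies (3).

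**Conclusion.** We have γ₆ = 5γ₀ + 8γ₁, so (3) gives det(2γ₆,λ) > 2D. By (2), no potential has class 2γ₆. The iteration therefore stops at γ₆ at the latest. ∎

## 4. Splitting a strip into two caps

Let Γ⁻ and Γ⁺ be consecutive lifts in a family of disjoint taut cycles of class γ, with Γ⁺ above Γ⁻. Suppose some face contains vertices s ∈ Γ⁻ and s′ ∈ Γ⁺. For Theorem 1, the family is the single cycle of Proposition 9.

If ss′ is not an edge, add it to G as a *temporary diagonal* of that face. The lift stays simple and 3-connected, and the conclusions of Lemma 6 remain true.

Put t = s+γ and t′ = s′+γ. Let Q be the finite plane graph bounded by the edges ss′ and tt′ and the paths B⁻ = Γ⁻[s,t] and B⁺ = Γ⁺[s′,t′]. It is one period of the strip. All neighbours of an interior vertex of Q lie in Q.

Write H+st for H with the edge st added if it is absent. Take the block of (Q − B⁺)+st that contains st. Let H⁻ be the subgraph of Q induced by the vertices of this block, and let H⁺ be induced by all other vertices of Q. We call H^± the *caps*. The cap H^± contains its *base* B^±.

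**Lemma 10.** Both caps are connected. Neither H⁻+st nor H⁺+s′t′ has a cut vertex.

*Proof.* For H⁻ this follows from the definition.

Suppose that deleting at most one vertex from H⁺+s′t′ disconnects it. Then some component K avoids B⁺, so K consists of interior vertices of Q. By maximality of the block, K has at most one neighbour in H⁻. Thus at most two vertices separate K from the rest of G̃, a contradiction. Since B⁺ joins s′ to t′, the cap H⁺ itself is also connected. ∎

Call the edges between the caps *rungs*. Both caps are connected, so the duals of the rungs form a cycle through the outer face of Q. The rungs are thereby ordered from ss′ to tt′. Two consecutive rungs bound a face together with one path, possibly trivial, in each cap. Every other bounded face of Q is a bounded face of a cap.

We now treat H = H⁻ with base B = B⁻. Everything applies to H⁺ after a half-turn, with t′, s′ in the roles of s, t.

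Contract the other cap to a vertex N. Parallel edges at N enclose no vertex, by Lemma 10, so we merge them. The result is a simple plane graph M whose outer cycle consists of B and N. By Lemma 6, B is induced and M − B is connected.

We use the following theorem.

**Canonical ordering (Kant [8]).** Consider a 3-connected plane graph with outer triangle s, t, N. In linear time one can partition its vertices into V₁ = {s,t}, V₂, …, V_q = {N} so that, for 1 < i < q:

- V₁ ∪ … ∪ V_i induces a 2-connected graph with V_i on its outer cycle;
- V_i is a single vertex, or a path whose vertices have degree 2 in that graph;
- every vertex of V_i has a neighbour in a later set.

In the next lemma, the *contour* of H_i is its upper boundary path, directed from s to t. A contour vertex is *active* if it has a neighbour in M − H_i. In particular s and t are always active. A *valley* is the contour path between two consecutive active vertices.

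**Lemma 11.** One can compute in linear time a sequence B = H₀ ⊂ H₁ ⊂ … ending with H, in which each step has the following form.

Choose consecutive active vertices u₁, …, u_k with k ≥ 2. Above the contour, add either one vertex v₁ adjacent to all of them (put m = 1), or, if k = 2, a path u₁v₁…v_m u₂. All new vertices are active.

*Proof.* Suppress the inner vertices of B that have degree 2 in M. Then add st below the base if it is absent. The resulting graph M° is simple, because B is induced. If it has three vertices, then H = B and we are done.

Otherwise M° is 3-connected. To see this, suppose a set X of at most two vertices separates it. By Lemma 10, N ∉ X. Let K be a component of M° − X not containing N. Then s, t ∉ K.

- If K contains no base vertex, then X separates K in G̃, which is impossible.
- If K contains a base vertex v, then X consists of two base vertices, one on each side of v. Since v was not suppressed, it has a neighbour outside B. That neighbour is connected to N in M − B, a contradiction.

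Apply Kant's theorem to M°. Every vertex not yet added is connected to N through later vertices, so it lies in the current outer face. Hence every bounded face that is created is a face of M°. In particular, if st was added, then V₂ is the interior of the suppressed base.

Restore the suppressed vertices and discard the added edge. In each remaining step, let u₁ and u_k be the first and last contour neighbours of the new vertices. The contour vertices strictly between them leave the outer face. Those that were active must therefore be adjacent to the new vertices. This is the stated form. ∎

The bounded faces of M at N correspond to the valleys of H. So each cap path between two consecutive rungs is either trivial or a valley.

## 5. Drawing a cap

Put σ = x+y. A nonzero vector has argument in [−45°, 90°] exactly when Δx ≥ 0 and Δσ ≥ 0.

**Lemma 12.** There are integers d_e ≥ 0, one for each edge e of B, with sum |V(H)∖V(B)| and the following property. For any integers L_e > d_e there is a map p: V(H) → ℤ² such that:

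1. p(s) = (0,0), and each base edge e has vector (L_e, 0);
2. every bounded face of H is a convex polygon;
3. along each valley of H, the edge vectors are nonzero, are not all vertical, and have nondecreasing arguments in [−45°, 90°].

The numbers d_e and the map p are computable in linear time.

*Proof.* Draw B horizontally with arbitrary positive integer edge lengths, and follow Lemma 11. We maintain three invariants.

- **(I1)** Every bounded face is a convex polygon.
- **(I2)** Along each valley the vectors are nonzero, with nondecreasing arguments in [−45°, 90°]. The valley has a designated non-vertical edge, its *pivot*. Edges before the pivot have argument ≤ 0, and edges after it have argument ≥ 0.
- **(I3)** Each bounded face was built over a valley. That valley's pivot, called the *floor* of the face, is incident with a lowest vertex of the face. Each non-base edge that has ever been on the contour is incident with a highest vertex of the face below it.

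Initially, the first edge of each valley is its pivot.

**Stretching.** Let e₀ be a current pivot. While e_j is not a base edge, let e_{j+1} be the floor of the face below e_j. The edge e_{j+1} is older than e_j, so this sequence ends at a base edge. To *stretch e₀ by m*, add (m,0) to the left-to-right vector of every e_j.

In each affected face, exactly two edges change, and they change as in Lemma 4. So all faces remain closed convex polygons, and the new vectors define vertex positions with s at the origin. No ordinate changes, so (I3) persists. On the contour only e₀ changes, and its argument moves towards 0. So (I2) persists.

**Adding v₁, …, v_m.** First stretch the pivot of the last valley, from u_{k−1} to u_k, by m. By (I2), x increases by at least 1 along every valley. So now

x(u_k) ≥ x(u_{k−1}) + m + 1 and σ(u_k) ≥ σ(u_{k−1}) + m.

Let δ = 1 if u₁ remains active after the step, and δ = 0 otherwise. Place v₁, …, v_m at a common height, with

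x(v_j) = x(u₁) + δ + j − 1 and σ(v_m) = σ(u_k).

The new edges are as follows.

| Edge | Increments | Argument |
|---|---|---|
| u₁ → v₁ | Δx = δ, Δσ ≥ 1 | in [0°, 90°], equal to 90° iff δ = 0 |
| v_j → v_{j+1} | Δx = Δσ = 1 | 0° |
| v_m → u_k | Δx ≥ 1, Δσ = 0 | −45° |
| u_j → v₁, for 1 < j < k | Δx ≤ 0, Δσ ≥ 1 | in [90°, 135°) |

Traverse the new face over the valley from u_j to u_{j+1}. We meet, in order:

- the valley, with sorted arguments in [−45°, 90°];
- the edge u_{j+1} → v_m, with argument in [90°, 135°];
- m − 1 edges with argument 180°;
- the edge v₁ → u_j, with argument in [180°, 315°).

So the arguments are sorted. The pivot and u_{j+1} → v_m can be parallel only if both have Δσ = 0, whereas v₁ → u_j has Δσ ≠ 0. So the vectors are not all parallel, and (I1) holds.

The same list shows that the new vertices are highest in the face and that the pivot is incident with a lowest vertex. This gives (I3).

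For (I2), each new contour edge is non-vertical and forms a valley by itself, with two possible exceptions.

- If u₁ becomes inactive, the vertical edge u₁v₁ is appended to the valley ending at u₁.
- If u_k becomes inactive, the edge v_m u_k, of argument −45°, is prepended to the valley starting at u_k.

In both cases we keep the old pivot, and (I2) holds.

**Base lengths.** Pivots, floors and stretch amounts do not depend on coordinates. So the total increase d_e of a base edge e does not depend on the initial lengths. A step adding m vertices lengthens exactly one base edge by m, so ∑d_e = |V(H)∖V(B)|. Starting with lengths L_e − d_e gives the required drawing.

**Running time.** A first pass records the floors and the stretch amounts. Accumulating these amounts from newer edges to older ones gives the total stretch of every edge.

A second pass maintains only the vectors of the current contour edges. Each step reads just the edges it covers, and each edge is covered at most once. The final vector of an edge is its vector at creation plus its total horizontal stretch. ∎

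**Lemma 13.** Let p⁻ and p⁺ be drawings of the two caps with properties 1–3 of Lemma 12 and the same total base length W. Suppose that

a ≤ 0 and a + h > 2W. (4)

Place H⁻ by p⁻, and place H⁺ by v ↦ (a,h) − p⁺(v). Then every bounded face of Q is a convex polygon. Every rung, directed from H⁻ to H⁺, has Δx ≤ 0 < Δσ.

*Proof.* By property 3, x and σ are monotone along each contour. On the contour of H⁻, both lie in [0,W]. On the placed contour of H⁺,

x ≤ a ≤ 0 and σ ≥ a + h − W > W.

This proves the claim about rungs. Their arguments thus lie in [90°, 135°).

A face between consecutive rungs consists of a lower path, a rung, an upper path and a reversed rung. The arguments are sorted within each path. For the four parts they lie respectively in

[−45°, 90°], [90°, 135°), [135°, 270°], [270°, 315°).

The face has at least three edges, so one of the two paths is a valley. A non-vertical edge of that valley is not parallel to a rung. Hence the face is a convex polygon. All other faces belong to the caps. ∎

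## 6. Proof of Theorem 1

Take the cycle Γ of Proposition 9 and form the two caps between Γ₀ and Γ₁. Each base contains exactly one lift of each edge e of Γ. Each vertex outside Γ has exactly one lift in Q. So the lengths

L_e = 1 + d_e⁻ + d_e⁺

sum to |Γ| + (n − |Γ|) = n.

Draw both caps with these lengths. Apply Lemma 13 with W = n and integers a, h satisfying

2n + 1 − h ≤ a ≤ 0. (5)

The two copies in Q of an edge of Γ receive the same vector, and so do ss′ and tt′. Thus each directed edge of G has a well-defined integer vector, and these vectors sum to zero around every face. They define a periodic placement of G̃. Its period lattice is generated by

(n, 0) and (a + r, h),

where r is an integer independent of a and h. Indeed, r is the signed distance along Γ₁ from t′ to a fixed translate of s.

By Lemma 5, this is a convex drawing. The lifts of Γ are horizontal lines. If a temporary diagonal ss′ was added, delete it. The merged face lies between two such lines, so its angles at s and s′ are at most π. The drawing stays convex.

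It remains to make the period lattice rectangular. Invertible linear maps preserve convex drawings.

**(a)** Take a = 0 and h = 2n+1, and apply (x,y) ↦ (x − ry, y). The periods become (n,0) and (−2nr, 2n+1). They generate nℤ × (2n+1)ℤ.

**(b)** Let b = h − 2n ≥ n/2. Under (5), a ranges over −b+1, …, 0, and a+h is congruent modulo n to one of 1, …, b. Together these 2b consecutive integers cover all residues modulo n.

So we can choose a with a + r ≡ 0 or a + h + r ≡ 0 (mod n). In the first case keep the coordinates (x,y). In the second use (σ,y). The lattice is then nℤ × hℤ.

All edges have |Δy| ≤ h. Each cap lies between its base and its contour, so its edges have |Δx|, |Δσ| ≤ n. Rungs have Δx ≤ 0 < Δσ, so |Δx|, |Δσ| ≤ Δy ≤ h.

**(c)** Take h = 3n, and choose a ∈ (−n, 0] with a + r ≡ 0 (mod n). For k ∈ {0,1,2,3}, use the coordinates (x_k, y), where

x_k = 3x + ky = (3−k)x + kσ.

For each k the lattice is (3nℤ)². On each cap, x_k varies by at most 3n. So cap edges have horizontal extent at most 3n, and the values Δx_k of any two rungs differ by at most 3n. The latter holds because the rungs are ordered and x_k is monotone along both contours.

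Every rung has Δx₀ ≤ 0 < Δx₃ and 0 < Δx_{k+1} − Δx_k ≤ 3n. Choose the least k for which some rung has Δx_k > 0. The largest value of Δx_k then lies in (0, 3n]. So all values lie in (−3n, 3n].

Every step above takes linear time.

**Isotopy.** Any embedding of the map in ℝ²/(3nℤ)² is the image of drawing (c) under a homeomorphism of the torus. Every such homeomorphism is isotopic to a linear map in GL₂(ℤ). That linear map preserves integer points, segments and convexity. ∎

## 7. Proof of Theorem 2

The *lattice width* of a planar convex body is the least length of its image under a nonzero integer linear form. Fejes Tóth and Makai [6] proved that a body of lattice width ω has area at least 3ω²/8. We combine this with the classical nested-triangles construction.

Let n = 3k+1. Start with the toroidal triangulation that has one vertex and two faces. Put k disjoint nested triangles inside one face. Triangulate each of the k resulting annuli with six edges, so that the lift is simple.

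In any grid drawing, the lift contains k+1 nested integer triangles, each in the interior of the next. A nonzero integer linear form has range of length at least 1 on the innermost triangle. This length grows by at least 2 at each level. So the outermost triangle has lattice width at least 2k+1.

Two sides of the outermost triangle form a basis of the period lattice, so its area is wh/2. Hence

wh ≥ (3/4)(2k+1)² = (2n+1)²/12. ∎

## 8. Proof of Theorem 3

**Closing the cylinder.** Glue an annulus between the two boundaries. In it, place a new vertex z with a non-contractible loop. On each side of the loop, join z once to every vertex of the corresponding boundary. This gives a toroidal map with a simple lift, in which the loop is taut.

This map is essentially 3-connected. Deleting finitely many vertices from its lift leaves exactly one infinite component. Suppose that deleting at most two vertices also leaves a finite component K.

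If K contains a lift of z, then both deleted vertices lie on the lift of the loop through it. But z has a neighbour on an intact boundary lift, so K is infinite.

Otherwise K contains a boundary vertex, by hypothesis. Both deleted vertices then lie on the boundary lift through that vertex. So K contains the adjacent lift of z, again a contradiction.

**Layers.** Extend the loop to a family of disjoint taut cycles as follows. Suppose two consecutive lifts of the family share no face. In the strip between them, take the edges separating the faces that meet the lower lift from those that do not. These edges avoid both lifts. By the parity argument of Lemma 8, their projection contains a non-contractible cycle. Make it taut by Lemma 7 and add it to the family.

After at most n additions, any two consecutive lifts share a face. Index the cycles cyclically and split each strip into two caps as in Section 4.

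**Drawing.** Let n_i count the vertices of cycle i together with the non-base vertices of its two caps. Then ∑n_i = n+1. Let W_i be the least power of two with W_i ≥ n_i, and put w = max W_i. Then w ≤ 2n.

Using Lemma 12, draw the two caps of cycle i with common base lengths of sum W_i.

For the strip between cycles i and i+1, put U_i = max(W_i, W_{i+1}). Scale each of its two caps horizontally to width U_i. The factors are positive integers, so integrality and properties 2 and 3 of Lemma 12 are preserved. Apply Lemma 13 with a = 0 and height 2U_i+1. Then scale the whole strip horizontally by the integer w/U_i.

Each edge of cycle i is scaled by w/W_i from both sides, so the strips fit together. Lemma 5 gives a convex periodic drawing, and the temporary diagonals can be deleted as in Section 6.

The original cylindric map is drawn between two consecutive lifts of the loop. Its horizontal period is w ≤ 2n. Since W_i ≤ 2n_i − 1, its height is at most

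∑(2U_i + 1) ≤ 2∑(W_i + W_{i+1}) = 4∑W_i ≤ 8n + 4. ∎
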